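\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathcal K}
\newcommand{\dv}{\mathrm{div}}

\begin{document}

\title{Fall, reversal and return of a light miscible drop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A drop injected into a heavier miscible liquid sinks, stops and comes back. We derive this motion from the Navier--Stokes equations, in the Boussinesq approximation and without molecular diffusion. For every density difference and every Reynolds number, we prove that the mean depth of a light drop below a stress-free surface decays at least as a power of time. For a small density difference $\Delta\rho$ we obtain the trajectory with no adjustable parameter. The fall-down time diverges as $|\Delta\rho|^{-2/5}$ below a surface and as $|\Delta\rho|^{-2/3}$ in an unbounded bath, in place of the logarithm given by the drag model, and the trajectories collapse near the turning point on an explicit curve.
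\end{abstract}

\maketitle

Pacs: 47.20.Bp, 47.32.C-, 47.55.D-, 47.10.ad

\bigskip

A drop that enters a miscible liquid rolls up into a vortex ring, and the ring often breaks into smaller drops \cite{thomson,kojima,review,shimokawa}. Buah-Bassuah, Rojas, Residori and Arecchi found that a drop lighter than the solvent also sinks at first, and then rises back in fragments \cite{source}. They modelled it as a particle with buoyancy and linear drag. With initial speed $v_0$, terminal speed $v_\infty\propto|\Delta\rho|$ and relaxation time $\tau_\nu$, their model gives the fall-down time $\tau_d=\tau_\nu\ln(1+v_0/v_\infty)$, a turning depth short of the neutral one by $v_\infty\tau_d$, and a rise at constant speed. It has three fitted coefficients. The authors reported that the logarithm fails at small $|\Delta\rho|$ and that the linear rise fails near the surface, and they called for a model that includes the dynamics of the ring.

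Later studies have treated the penetration of neutral rings \cite{saha}, rings crossing a density step \cite{su}, and dissolving spherical drops \cite{nordbotten}. The closest rigorous work concerns the Stokes-transport system, in which inertia is absent \cite{hofer,mecherbet}. Miao and Yang have obtained that system from the Boussinesq equations on finite time intervals \cite{miao}, for initial velocities that are small in viscous units, which excludes the fall. Its relaxation has been quantified near stratified states in a channel \cite{dalibard,park}. We know of no corresponding result for a finite drop in an unbounded pool.

Here we treat both regimes in which the drag model fails, starting from the equations of motion. Theorem 1 gives the trajectory at small $|\Delta\rho|$, for an injection of arbitrary Reynolds number. From it follow the fall-down time, the turning depth and the rise-up time. Theorem 2 has no smallness assumption and shows that the drop always returns to the surface, at an algebraic rate. Neither theorem restricts the shape of the drop or the way it fragments.

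We measure lengths in units of the drop radius $a$ and times in units of $a^2/\nu$, where $\nu$ is the kinematic viscosity of both liquids. We write $x=(x_h,z)$ and $r=|x_h|$, with $z=x_3$ pointing downwards. The velocity $u$ and the fraction $\theta$ of drop liquid obey
\begin{equation}
\partial_tu+u\cdot\nabla u+\nabla p=\Delta u-\epsilon\theta e_3,\qquad
\dv\,u=0,\qquad \partial_t\theta+u\cdot\nabla\theta=0,
\label{B}
\end{equation}
with $\epsilon=g|\Delta\rho|a^3/\rho\nu^2$. We consider two geometries. In the {\it bath}, the liquid fills $\mathbb R^3$. Below a {\it surface}, it fills $z>0$, and the plane $z=0$ is impermeable and stress-free. In that case we extend $\theta$ and $u_3$ as odd functions of $z$, and $u_h$ and $p$ as even ones, so that Eq.~(\ref{B}) holds in $\mathbb R^3$. Integrals are over $\mathbb R^3$ unless indicated.

The initial drop $\theta_0\not\equiv0$ is any compactly supported function with $0\le\theta_0\le1$ in the liquid. Its mean depth is
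\begin{equation}
h(t)=\frac1M\int\theta z\,dx,\qquad M=\int|\theta|\,dx .
\end{equation}
For Theorem 1, the injection is a downward vortex ring of any strength: $u_0$ is axisymmetric without swirl, and its vorticity is smooth and compactly supported, with azimuthal component $\omega\ge0$ in the liquid and $\omega\not\equiv0$.

We use $\|\cdot\|_q$ for the $L^q$ norm, $\la x\ra=(1+|x|^2)^{1/2}$, $\PP$ for the projection on divergence-free fields, and $\lesssim$ for an inequality up to a constant. We shall need the standard bound
\begin{equation}
\|\nabla^ke^{t\Delta}\PP f\|_\infty\lesssim t^{-k/2-3/(2q)}\|f\|_q ,
\label{heat}
\end{equation}
valid for $1\le q\le\infty$ except when $k=0$ and $q=\infty$.

We begin with the neutral drop, $\epsilon=0$, whose velocity field we call $v$. Set $m=3/2$ in the bath and $m=5/2$ below a surface. The flow $v$ is smooth for all times \cite{lady}. It can be written $v=\PP(Fe_3)$ with $F=\int_r^\infty\omega\,dr'$. Below a surface $F$ is odd in $z$, so in both geometries $\|e^{t\Delta}u_0\|_2^2\lesssim\la t\ra^{-m}$. A Navier--Stokes flow inherits such a rate when $m\le5/2$ \cite{wiegner}, and each derivative gains a factor $t^{-1/2}$ \cite{schonbek}. With interpolation,
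\begin{equation}
\|\nabla^kv\|_2\lesssim\la t\ra^{-(m+k)/2},\qquad
\|\nabla^kv\|_\infty\lesssim\la t\ra^{-(m+k)/2-3/4}.
\label{decay}
\end{equation}
Thus $\|v\|_\infty$ and $\|\nabla v\|_\infty$ are integrable in time. The particle paths $X_0(t,y)$ converge to a volume-preserving bi-Lipschitz map $X_*(y)$, with $|X_0-X_*|\lesssim\la t\ra^{-1/2}$. The neutral drop therefore stays in a bounded region and freezes in the shape $\theta_*=\theta_0\circ X_*^{-1}$. Its depth $h_0(t)$ tends to a limit $h_*$.

We claim that
\begin{equation}
h_0'(t)=At^{-m}[1+o(1)],\qquad
A=\frac{I}{12\pi^{3/2}}\ \ \text{(bath)},\qquad
A=\frac{h_*J_\infty}{40\pi^{3/2}}\ \ \text{(surface)},
\label{tail}
\end{equation}
where $I=\int F\,dx>0$ is the initial impulse and $J_\infty$ is the limit of $J(t)=\int zF\,dx$. The powers are those of the known final period of decay \cite{phillips,gallay,fujigaki}. We derive the coefficients because their sign is essential.

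In the bath, Duhamel's formula split at $t/2$, with Eqs.~(\ref{heat}) and (\ref{decay}), gives $\|v-e^{t\Delta}u_0\|_\infty\lesssim t^{-2}$. Since $\hat u_{0,3}=|\xi_h|^2|\xi|^{-2}[I+O(|\xi|)]$, we get $v_3=\frac23I(4\pi t)^{-3/2}+O(t^{-2})$ on bounded sets. This is Eq.~(\ref{tail}), because $h_0'=M^{-1}\int\theta v_3$.

Below a surface, $\eta=\omega/r$ solves $\partial_t\eta+v\cdot\nabla\eta=(\partial_r^2+3r^{-1}\partial_r+\partial_z^2)\eta$. It has Gaussian decay in space, and $z\eta\ge0$ by the maximum principle. The diffusion term conserves $J=\frac12\int r^2z\eta\,dx$, so
\[
J'=\frac12\int r^2z\eta\Big(\frac{2v_r}r+\frac{v_3}z\Big)dx,\qquad |J'|\le3\|\nabla v\|_\infty J .
\]
Hence $0<J_\infty<\infty$. Now restart Duhamel's formula at a time $t_1$. For $t\ge2t_1$, the gradient of the nonlinear term is $O(t^{-5/2}t_1^{-3/2}+t^{-4})$. In the linear term $\hat F=-i\xi_3J(t_1)+O(|\xi|^2)$, and the angular mean of $\xi_3^2|\xi_h|^2/|\xi|^4$ is $2/15$. This term therefore contributes $J(t_1)t^{-5/2}/(40\pi^{3/2})+O(t^{-3})$ to $\partial_3v_3$ on bounded sets. Letting $t\to\infty$ and then $t_1\to\infty$, and using $v_3=0$ at $z=0$, we obtain Eq.~(\ref{tail}).

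The second ingredient is the creeping flow driven by buoyancy,
\[
U[\theta]=-\KK*(\theta e_3),\qquad \KK(x)=\frac1{8\pi}\Big(\frac{\rm Id}{|x|}+\frac{x\otimes x}{|x|^3}\Big).
\]
Let $\theta$ and $\tilde\theta$ be the images of $\theta_0$ under volume-preserving maps $X$ and $\tilde X$. The bound $|\KK(x)-\KK(y)|\lesssim|x-y|(|x|^{-2}+|y|^{-2})$ gives
\begin{equation}
\|U[\theta]\|_\infty+\|\nabla U[\theta]\|_\infty\lesssim1,\qquad
\|U[\theta]-U[\tilde\theta]\|_\infty\lesssim\sup|X-\tilde X| .
\label{lip}
\end{equation}
The Stokes-transport system $\partial_s\Theta+U[\Theta]\cdot\nabla\Theta=0$, $\Theta(0)=\theta_*$, has a unique global solution \cite{hofer,mecherbet}. We call $X_S(s,y)$ its paths, with $X_S(0,y)=X_*(y)$, and $H(s)$ its mean depth. Then $H'=-M^{-1}\|\nabla U[\Theta]\|_2^2$ is negative, and it is Lipschitz by Eq.~(\ref{lip}). The mobility of the frozen drop is
\begin{equation}
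W=-H'(0)=\frac1M\iint\theta_*(x)\KK_{33}(x-y)\theta_*(y)\,dx\,dy>0,
\end{equation}
and $v_\infty=\epsilon W$ takes the place of the terminal speed. The following law replaces the equation of motion of Ref.~\cite{source}.

\medskip
{\it Theorem 1. Fix the drop, the injection and $T>0$. For small $\epsilon$, the solution of Eq.~(\ref{B}) is regular up to time $T/\epsilon$, and for $0<t\le T/\epsilon$}
\begin{equation}
|h'(t)-h_0'(t)-\epsilon H'(\epsilon t)|\lesssim\epsilon t^{-1/2},\qquad
|h(t)-h_0(t)-H(\epsilon t)+h_*|\lesssim\epsilon t^{1/2},
\label{law}
\end{equation}
{\it with constants independent of $\epsilon$ and $t$.}
\medskip

To prove it, recall that a unique regular solution exists locally in time \cite{danchin,lazar}. It persists while $u$ is bounded, since the force stays bounded in every $L^q$. The difference $\tilde u=u-v$ satisfies
\[
\tfrac12\tfrac{d}{dt}\|\tilde u\|_2^2+\|\nabla\tilde u\|_2^2\le\|\nabla v\|_\infty\|\tilde u\|_2^2+C\epsilon\|\theta\|_{6/5}\|\nabla\tilde u\|_2,
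\]
so that $\|\tilde u\|_2^2\lesssim\epsilon^2t\lesssim\epsilon$. It also satisfies
\begin{equation}
\tilde u(t)=-\epsilon\int_0^te^{\sigma\Delta}\PP\,\theta(t-\sigma)e_3\,d\sigma
-\int_0^te^{\sigma\Delta}\PP\,\dv(v\otimes\tilde u+\tilde u\otimes v+\tilde u\otimes\tilde u)(t-\sigma)\,d\sigma .
\label{duh}
\end{equation}
The first term is $O(\epsilon)$, by Eq.~(\ref{heat}) with $q=2$ for $\sigma<1$ and $q=1$ for $\sigma>1$. Let $n(t)=\sup_{t'\le t}\|\tilde u(t')\|_\infty$. As long as $n\le\epsilon^{1/2}$, the choices $q=\infty$ and $q=2$ bound the second term by
\begin{equation}
C\int_0^tk(t-t')\big(\la t'\ra^{-3/4}+\epsilon^{1/2}\big)n(t')\,dt',\qquad k(\sigma)=\min(\sigma^{-1/2},\sigma^{-5/4}).
\label{volt}
\end{equation}
The kernel $k$ is integrable. We may thus fix $t_1$ so that, for small $\epsilon$, the times $t'>t_1$ contribute at most $n(t)/2$. The singular Gronwall lemma gives $n(t_1)\lesssim\epsilon$, and then $n(t)\lesssim\epsilon$ at later times. By continuity this bound holds up to $T/\epsilon$. Inserting it in Eq.~(\ref{volt}) shows that the second term of Eq.~(\ref{duh}) is $O(\epsilon t^{-1/2})$.

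Next we compare the first term with $\epsilon U[\theta(t)]=-\epsilon\int_0^\infty e^{\sigma\Delta}\PP\,\theta(t)e_3\,d\sigma$. Let $t\ge2$. In both integrals, the range $\sigma>t/2$ contributes $O(\epsilon t^{-1/2})$. For $\sigma<t/2$ we use
\[
\theta(t-\sigma)-\theta(t)=\dv\int_{t-\sigma}^t\theta u\,dt',\qquad \|u(t')\|_\infty\lesssim t^{-3/2}+\epsilon\lesssim t^{-1}.
\]
The two integrands then differ by $O(\epsilon t^{-1}\min(\sigma^{-1/4},\sigma^{-1}))$, whose integral is $O(\epsilon t^{-1}\ln t)$. Hence
\begin{equation}
\|u-v-\epsilon U[\theta]\|_\infty\lesssim\epsilon t^{-1/2}.
\label{quasi}
\end{equation}
This also holds for $t\le2$, where $\tilde u$ and $\epsilon U$ are both $O(\epsilon)$.

Finally, let $X_\epsilon$ be the paths of $u$. Gronwall's lemma gives $|X_\epsilon-X_0|\lesssim\epsilon t$, so $|v(X_\epsilon)-v(X_0)|\lesssim\epsilon t\la t\ra^{-2}$. Put $Q=X_\epsilon-X_0-X_S(\epsilon t)+X_*$, which vanishes at $t=0$. Since $|X_\epsilon-X_S|\le|Q|+C\la t\ra^{-1/2}$, Eqs.~(\ref{lip}) and (\ref{quasi}) give
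\[
|\partial_tQ|\lesssim\epsilon t^{-1/2}+\epsilon\sup_y|Q| .
\]
Therefore $|Q|\lesssim\epsilon t^{1/2}$ and $|\partial_tQ|\lesssim\epsilon t^{-1/2}$. Integrating $Q_3$ against $\theta_0/M$ proves Theorem 1.

We can now read off the fall-down time. Equations (\ref{tail}) and (\ref{law}) give
\[
h'(t)=At^{-m}[1+o(1)]-\epsilon W+O(\epsilon t^{-1/2}+\epsilon^2t),
\]
where $o(1)$ refers to $t\to\infty$ and does not depend on $\epsilon$. Let $\tau=(A/\epsilon W)^{1/m}$, so that $1\ll\tau\ll1/\epsilon$. Then $h'(\sigma\tau)/\epsilon W\to\sigma^{-m}-1$ as $\epsilon\to0$, uniformly for $\sigma$ in compact subsets of $(0,\infty)$. For small $\sigma$ the first term dominates, provided $t$ exceeds a fixed time $t_0$. For large $\sigma$, Eq.~(\ref{law}) gives $h'<0$, because $\max_{[0,T]}H'<0$. So for every $\delta>0$ and small $\epsilon$, the drop sinks throughout $[t_0,(1-\delta)\tau]$ and rises throughout $[(1+\delta)\tau,T/\epsilon]$. A time $\tau_d$ of greatest depth in $[t_0,T/\epsilon]$ thus satisfies
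\begin{equation}
\tau_d=\Big(\frac A{v_\infty}\Big)^{1/m}[1+o(1)]\ \propto\
\begin{cases}|\Delta\rho|^{-2/3}&\text{(bath)},\\ |\Delta\rho|^{-2/5}&\text{(surface)}.\end{cases}
\label{td}
\end{equation}

As for the depth, the second bound in Eq.~(\ref{law}) gives
\[
h_*-h(\sigma\tau)=v_\infty\tau\Big[\frac{\sigma^{1-m}}{m-1}+\sigma+o(1)\Big].
\]
The turning depth $h_{\max}=h(\tau_d)$, which is minus the minimum height of Ref.~\cite{source}, therefore obeys
\begin{equation}
h_*-h_{\max}=\frac m{m-1}v_\infty\tau_d\,[1+o(1)]\ \propto\
\begin{cases}|\Delta\rho|^{1/3}&\text{(bath)},\\ |\Delta\rho|^{3/5}&\text{(surface)}.\end{cases}
\label{hm}
\end{equation}
The coefficient is $3$ or $5/3$, where the drag model has $1$. If the neutral drop does not overshoot, that is, if $h_0<h_*$ at all times, then $h_{\max}$ is the maximum over all of $[0,T/\epsilon]$. In reduced variables all drops and all injections follow one curve,
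\begin{equation}
\frac{h_*-h(\sigma\tau_d)}{h_*-h_{\max}}\ \longrightarrow\ \frac{\sigma^{1-m}+(m-1)\sigma}{m}.
\label{collapse}
\end{equation}

For the rise-up time, choose a level $\ell<h_*$, with $\ell>0$ below a surface, and let $H(s_\ell)=\ell$. Theorem 1 with $T>s_\ell$ shows that the time needed to rise to this level is
\begin{equation}
\tau_u=\frac{s_\ell}{\epsilon}[1+o(1)].
\label{tu}
\end{equation}
This confirms the scaling $|\Delta\rho|^{-1}$ of Ref.~\cite{source}, without the number of fragments as an input. We must check that $s_\ell$ exists. Below a surface this follows from Theorem 2. In the bath, put $S=h_*-H$ and $\bar R=M^{-1}\int\Theta|x|$. From $|\KK e_3|\le2\KK_{33}$ we get $\bar R'\le2S'$. From $\KK_{33}\ge1/(8\pi|x|)$ and Jensen's inequality we get $S'\ge M/(16\pi\bar R)$. Hence $S^2+\bar R(0)S\ge Ms/16\pi$, and every level is reached.

We turn to the approach to the surface, and now allow any $\epsilon$ and any three-dimensional flow. Regularity is then not known, so we consider suitable weak solutions \cite{ckn}. By this we mean weakly continuous distributional solutions of Eq.~(\ref{B}) with the reflection symmetry, with $0\le\theta\le1$ for $z>0$ and constant $M$, and with $u\in L^\infty_tL^2_x\cap L^2_tH^1_x$ on bounded time intervals, which satisfy
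\begin{equation}
\partial_t\tfrac12|u|^2+\dv\big[(\tfrac12|u|^2+p)u\big]\le\tfrac12\Delta|u|^2-|\nabla u|^2-\epsilon\theta u_3
\label{lei}
\end{equation}
up to the initial time. Every regular solution is of this kind.

\medskip
{\it Theorem 2. Below a surface, let $\epsilon>0$ be arbitrary and let $\int\la x\ra^{1/4}|u_0|^2<\infty$. There are $C,\beta>0$, depending only on $\epsilon$ and the initial data, such that every suitable weak solution satisfies}
\begin{equation}
h(t)+\|u(t)\|_2^2\le C\la t\ra^{-\beta}.
\label{return}
\end{equation}
{\it For the Stokes-transport system, $H(s)\le C\la s\ra^{-\beta_0}$ with an absolute exponent $\beta_0>0$.}
\medskip

Dissipation alone does not give this result. A cloud that spreads horizontally becomes almost hydrostatic, and might remain at depth. We show that energy cannot be carried far from the origin without being dissipated.

Put $E=\int\theta z=Mh$, $\psi=(-\Delta)^{-1}\theta$, $U=U[\theta]$ and $\Pi=\partial_3\psi$. Then
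\begin{equation}
-\Delta U+\nabla\Pi=-\theta e_3,\qquad |\nabla_h\psi|=|{\rm curl}\,U|,\qquad p=p_1+\epsilon\Pi,
\label{stokes}
\end{equation}
where $p_1=(-\Delta)^{-1}\partial_i\partial_j(u_iu_j)$. Adding $\epsilon[\partial_t(\theta z)+\dv(\theta zu)]=\epsilon\theta u_3$ to Eq.~(\ref{lei}) shows that the energy $\mathcal E=\frac12\|u\|_2^2+\epsilon E$ satisfies $\mathcal E(t)\le\mathcal E(t')$ for $t>t'$, when $t'=0$ and for almost every $t'$. So $\|u\|_2$ and $E$ are bounded.

We use the bounded weights
\[
w=\la x\ra^\alpha\la x/L\ra^{-\alpha},\qquad0\le\alpha\le1/4,\quad L\ge1 .
\]
All constants below are independent of $\alpha$, $L$ and $t$. The weight is radially nondecreasing, and satisfies $|\nabla^jw|\lesssim\alpha w\la x\ra^{-j}$ for $j=1,2$ and $w(x)\lesssim w(y)\la x-y\ra^\alpha$. Writing $N_f=\|w^{1/2}\nabla f\|_2$, the Hardy and Sobolev inequalities give
\begin{equation}
\|w^{1/2}f/\la x\ra\|_2+\|w^{1/2}f\|_6\lesssim N_f .
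\label{hardy}
\end{equation}

For $x$ and $y$ in the liquid, let $d=|x-y|$, and let $d_*\ge d$ be the distance from $x$ to the mirror image of $y$. The kernel that gives $\psi$ from $\theta|_{z>0}$ is
\begin{equation}
\Gamma(x,y)=\frac1{4\pi}\Big(\frac1d-\frac1{d_*}\Big),\qquad
\frac{zy_3}{2\pi d_*^3}\le\Gamma\le\frac{zy_3}{2\pi d^3},\qquad
\int\Gamma\,dx_h=\min(z,y_3).
\label{green}
\end{equation}
Both $\Gamma$ and the kernel of $U$ are $O(\min(d^{-1},y_3d^{-2}))$. The square of this bound, multiplied by $\la d\ra^\alpha$, has integral $O(y_3(1+y_3)^\alpha)$. The Minkowski and Cauchy--Schwarz inequalities then give
\begin{equation}
\|w^{1/2}\psi\|_2^2+\|w^{1/2}U\|_2^2\lesssim(M+E)\int w\theta z .
\label{L2}
\end{equation}
In particular $\psi\in H^2$. Similarly, $|\nabla_x\Gamma|\lesssim\min(d^{-2},y_3d^{-3})$. Its part in $d<1$ is bounded by an integrable convolution kernel, and its part in $d>1$ has $L^{3/2}$ norm $O(1+y_3)$. With the Calder\'on--Zygmund inequality,
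\begin{equation}
\|\nabla U\|_{3/2}+\|\Pi\|_{3/2}\lesssim\|\nabla\psi\|_{3/2}\lesssim\|\theta\|_{3/2}+M+E\lesssim1 .
\label{L32}
\end{equation}

The main step is the following inequality, which holds with an absolute constant:
\begin{equation}
\|w^{1/2}\psi/\la x\ra\|_2+\|w^{1/2}\theta z/\la x\ra\|_{\dot H^{-1}}\lesssim N_U .
\label{key}
\end{equation}
The right side contains no information on $\partial_3\psi$ at first sight, since stratified layers drive no flow. The proof depends on the sign of $\theta$.

Call $Y$ the first norm in Eq.~(\ref{key}). The horizontal divergence of $wx_h/\la x\ra^2$ is at least $2w(1+z^2)/\la x\ra^4$. An integration by parts therefore gives
\begin{equation}
Z^2:=\int\frac{w(1+z^2)}{\la x\ra^4}\psi^2\le-\int\frac{w\psi\,x_h\cdot\nabla_h\psi}{\la x\ra^2}\lesssim YN_U .
\label{Z}
\end{equation}
The region $r\le\max(1,|z|)$ contributes at most $2Z^2$ to $Y^2$. The rest of the liquid is covered by the disjoint sets $\Omega_R=\{R<r\le2R,\ 0<z<2R\}$, $R=1,2,4,\dots$ Let
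\[
\mu_R=\int_{y_3>0}\frac{Ry_3\,\theta(y)}{(R+|y|)^3}\,dy .
\]
At each height $0<z<2R$, the mean of $\psi$ over the annulus $R<r\le2R$ lies between $0$ and $C\mu_R$. This follows from the last identity in Eq.~(\ref{green}) for $|y|<6R$, and from the upper bound on $\Gamma$ for $|y|\ge6R$. The lower bound on $\Gamma$ gives $\psi\gtrsim\mu_R$ on $\Omega_R'=\Omega_R\cap\{z>R\}$. Poincar\'e's inequality on each annulus now yields
\[
\int_{\Omega_R}\psi^2\lesssim R^2\int_{\Omega_R}|\nabla_h\psi|^2+R^3\mu_R^2
\lesssim R^2\int_{\Omega_R}|\nabla_h\psi|^2+\int_{\Omega_R'}\psi^2 .
\]
Multiply by $w(R)/R^2$ and sum over $R$. Since $1+z^2\gtrsim\la x\ra^2$ on $\Omega_R'$, we find $Y^2\lesssim N_U^2+Z^2$. By Eq.~(\ref{Z}), $Y\lesssim N_U$.

For the second norm, put $\gamma=w^{1/2}z/\la x\ra$ and $\lambda=\gamma\theta$. The function $\lambda$ is nonnegative in all of $\mathbb R^3$. The kernel $\KK_{33}$ is at least $1/(8\pi|x|)$ and has Fourier transform $|\xi_h|^2/|\xi|^4$. Hence
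\[
\|\lambda\|_{\dot H^{-1}}^2=\iint\frac{\lambda(x)\lambda(y)}{4\pi|x-y|}\,dx\,dy\le2\|\nabla_h(-\Delta)^{-1}\lambda\|_2^2 .
\]
Now $\lambda=-\Delta(\gamma\psi)+2\,\dv(\psi\nabla\gamma)-\psi\Delta\gamma$, and $|\nabla^j\gamma|\lesssim w^{1/2}\la x\ra^{-j}$ for $j=0,1,2$. Using the dual Hardy inequality for the last term,
\[
\|\nabla_h(-\Delta)^{-1}\lambda\|_2\le\|\nabla_h(\gamma\psi)\|_2+2\|\psi\nabla\gamma\|_2+2\|\,|x|\psi\Delta\gamma\|_2\lesssim N_U+Y .
\]
This proves Eq.~(\ref{key}).

Equation (\ref{key}) controls the flux of potential energy. For a vector field $f\in H^1$,
\begin{equation}
\Big|\int\theta z\,f\cdot\nabla w\Big|+\Big|\int\Pi\,f\cdot\nabla w\Big|\lesssim\alpha N_UN_f .
\label{flux}
\end{equation}
In the first integral we pair $\lambda$ with $\la x\ra w^{-1/2}f\cdot\nabla w$, whose gradient has $L^2$ norm $O(\alpha N_f)$. In the second we move $\partial_3$ from $\psi$ to $f\cdot\nabla w$ and use $Y\lesssim N_U$.

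The kinetic flux is easier. The weights $w^{3/4}$ lie uniformly in the Muckenhoupt class $A_{3/2}$, on which singular integrals are bounded \cite{stein}. So $\|w^{1/2}p_1\|_{3/2}\lesssim\|w^{1/2}|u|^2\|_{3/2}\lesssim N_u\|u\|_2$. Since $\la x\ra^{-1}\in L^6$,
\begin{equation}
\int(|u|^2+|p_1|)\,|f|\,|\nabla w|\lesssim\alpha N_uN_f .
\label{kin}
\end{equation}
Let $\Phi=\int w(\frac12|u|^2+\epsilon\theta z)$. Testing Eq.~(\ref{lei}) with $w$ gives, in time-integrated form,
\begin{equation}
\Phi'+N_u^2\le\frac12\int|u|^2\Delta w+\int\Big(\frac{|u|^2}2+p_1+\epsilon\Pi+\epsilon\theta z\Big)u\cdot\nabla w
\le C\alpha N_u(N_u+N_U).
\label{Phi}
\end{equation}

The viscous term controls $N_u$ but not $N_U$. To recover $N_U$ we add a cross term, as in hypocoercivity arguments \cite{villani}. Let $G=\int wu\cdot U$, so that $|G|\lesssim\Phi$ by Eq.~(\ref{L2}). We may test the momentum equation with $wU$, because $U\in H^1\cap W^{1,\infty}$ and $\partial_tU=\KK*(\dv(\theta u)e_3)$ is locally square integrable in time with values in $L^2$. By Eq.~(\ref{stokes}), the buoyancy and the pressure $\epsilon\Pi$ combine into $\epsilon\int\nabla U:\nabla(wU)$. We obtain
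\begin{equation}
G'=\int(\epsilon\nabla U-\nabla u+u\otimes u):\nabla(wU)+\int p_1U\cdot\nabla w-\int\theta u\cdot(\nabla\KK_{3j})*(wu_j).
\label{G}
\end{equation}
We have $\int w|u|^2|\nabla U|\le\|w^{1/2}u\|_6^2\|\nabla U\|_{3/2}$. By Eqs.~(\ref{hardy}), (\ref{L32}) and (\ref{kin}), the first two integrals in Eq.~(\ref{G}) add up to at least
\[
\epsilon(1-C\alpha)N_U^2-CN_uN_U-CN_u^2 .
\]

In the last integral, split $\nabla\KK$ with a smooth radial cutoff at $|x|\sim1$. The inner part is integrable and compactly supported, so it contributes at most $C\|\theta\|_{3/2}\|w^{1/2}u\|_6^2\lesssim N_u^2$. Let $b$ be the convolution of the outer part with $wu$. Then
\begin{equation}
|b|\lesssim w\|u\|_2\lesssim w,\qquad\|w^{-1/2}\nabla b\|_6\lesssim N_u .
\label{b}
\end{equation}
The first bound holds because $\la x\ra^{\alpha-2}\in L^2$. For the second, $|\nabla b|\lesssim|x|^{-2}*|\nabla(wu)|$. Convolution with $|x|^{-2}$ maps $L^2(w^{-1})$ to $L^6(w^{-3})$ when the products $({\rm mean}\,w^{-3})^{1/6}({\rm mean}\,w)^{1/2}$ over cubes are bounded \cite{mw}. This condition holds uniformly for our weights.

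The horizontal part $b_h$ is odd in $z$. Morrey's inequality, on the ball of radius $2|z|$ centred at $(x_h,0)$, gives $|b_h|\lesssim|z|^{1/2}w^{1/2}N_u$. Since $\int|\theta||z|^{3/5}\le M+E$,
\[
\Big|\int\theta u_h\cdot b_h\Big|\lesssim N_u\|w^{1/2}u\|_6\,\|\theta|z|^{1/2}\|_{6/5}\lesssim N_u^2 .
\]
For the vertical part we test Eq.~(\ref{stokes}) with $b_3u$ and use $\dv\,u=0$:
\[
\Big|\int\theta u_3b_3\Big|\lesssim\int|\nabla U|\,|b|\,|\nabla u|+\int(|\nabla U|+|\Pi|)\,|u|\,|\nabla b|\lesssim N_UN_u+N_u^2,
\]
by Eqs.~(\ref{L32}) and (\ref{b}). For small $\alpha$, Young's inequality now gives
\begin{equation}
G'\ge\tfrac12\epsilon N_U^2-CN_u^2 .
\label{G2}
\end{equation}

Choose $\kappa>0$ so small that $\kappa|G|\le\Phi/2$ and $C\kappa\le1/4$. Then fix $\alpha>0$ so small that Eqs.~(\ref{Phi}) and (\ref{G2}) give
\[
(\Phi-\kappa G)'\le-\tfrac12N_u^2-\tfrac14\kappa\epsilon N_U^2 .
\]
Integrating, and letting $L\to\infty$, we conclude that
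\begin{equation}
\sup_t\int\la x\ra^\alpha(|u|^2+\theta z)\,dx+\int_0^\infty\big(\|\nabla u\|_2^2+\|\nabla U\|_2^2\big)dt\le C .
\label{tight}
\end{equation}
For $R\ge1$, the energy outside the ball $|x|<R$ is thus $O(R^{-\alpha})$. Inside it, Hardy's inequality bounds the kinetic energy by $CR^2\|\nabla u\|_2^2$. Equation (\ref{key}) with $w=1$, tested against $\la x\ra$ times a cutoff at radius $R$, bounds the potential energy by $CR^{3/2}\|\nabla U\|_2$. By Eq.~(\ref{tight}), the times $t'\in(t/2,t)$ at which $\|\nabla u\|_2^2+\|\nabla U\|_2^2\lesssim1/t$ have positive measure. At almost every such time,
\[
\mathcal E(t)\le\mathcal E(t')\lesssim R^{-\alpha}+R^2t^{-1}+R^{3/2}t^{-1/2}.
\]
For $t\ge1$, the choice $R=t^{1/(3+2\alpha)}$ proves Eq.~(\ref{return}) with $\beta=\alpha/(3+2\alpha)$.

For the Stokes-transport system no cross term is needed. Equations (\ref{stokes}) and (\ref{flux}), written for $\Theta$, give
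\[
\frac d{ds}\int w\Theta z=-\int\nabla U:\nabla(wU)+\int(\Pi+\Theta z)U\cdot\nabla w\le-(1-C\alpha)N_U^2
\]
with an absolute $C$. The same final step applies with an absolute $\alpha$. This completes the proof of Theorem 2.

The scope of these results is as follows. The pool is laterally unbounded and its surface stays flat. Molecular diffusion, interfacial tension and viscosity contrast are neglected, and the coalescence enters only through $u_0$. Equations (\ref{td})--(\ref{tu}) are limits at fixed injection. A millimetric drop with $|\Delta\rho|/\rho=10^{-2}$ and $\nu=0.02\ {\rm cm^2/s}$ has $\epsilon\simeq25$, so we do not claim that the data of Ref.~\cite{source} lie in their range. Smaller drops or more viscous liquids would be needed to test them. Theorem 2 has no such restriction, but its exponent is not claimed to be optimal. Similarity solutions for a thin lens suggest $h\sim t^{-2/5}$ \cite{lister,koch}, which we have not proved.

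In conclusion, a weakly buoyant drop follows the sum of a neutral fall and a creeping rise. It turns when the algebraic tail of the first is balanced by the initial speed of the second. This gives power laws for the fall-down time and the turning depth, with coefficients fixed by the neutral flow, and a single reduced trajectory for each geometry. Below a stress-free surface, a light drop returns at an algebraic rate whatever its density difference, its Reynolds number or its fragmentation.

\end{document}
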